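\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wth}[1]{\widehat{\widetilde{#1}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Bilinear structures and general solution of the\\ lattice Gel'fand-Dikii equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct bilinear forms of the lattice Gel'fand-Dikii equations of types (B-2), (A-2), alternative (A-2) and (C-3) for a dispersion relation of arbitrary degree, and we give their Casoratian solutions. In degree four these are the systems of Zhao, Wang and Zhang. We then obtain the general solution. For arbitrary data on a descending staircase, the tau function at a point above the staircase is a monomial times one explicit banded determinant in the data. It follows that all these bilinear systems have the Laurent property. For type (B-2) with non-degenerate parameters, the determinants are irreducible and pairwise coprime, and their weighted degree equals the enclosed area.

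\begin{description}
\item[Keywords:] lattice Gel'fand-Dikii hierarchy; bilinearization; Casoratian; Cauchy problem; Laurent property
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

The lattice Gel'fand-Dikii (GD) hierarchy is the basic family of two-dimensional integrable difference equations of higher rank. It was found by direct linearization in \cite{NPCQ}, and the scheme was extended in \cite{ZZN} to any polynomial dispersion relation of degree $r$. The case $r=2$ is the lattice potential KdV equation. The case $r=3$ contains the lattice Boussinesq (BSQ) systems (A-2), (B-2) and (C-3) of Hietarinta \cite{Hie}, whose counterparts for $r=4$ were derived in \cite{TZZ}.

Bilinear forms and Casoratian solutions of these systems have been found one order at a time; see \cite{HZ09} for $r=2$ and the review \cite{HZ21} for $r=3$. The highest order reached is $r=4$, by Zhao, Wang and Zhang \cite{ZWZ}. They gave a system of eight bilinear equations for each of four types and verified Casoratian solutions with Pl\"ucker relations. These are special solutions of overdetermined systems, and the solution for arbitrary initial data was not considered there.

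More is known about arbitrary data when $r=2$. Adler and Veselov \cite{AV} gave an integration scheme based on refactorizing products of Lax matrices, and an inverse scattering transform was developed in \cite{BJ}. The bilinear discrete KdV equation has the Laurent property \cite{FZ}, with determinant formulas for a particular Cauchy problem \cite{VW}, and its iterates are irreducible and coprime \cite{KMMT}. For $r=3$ and $r=4$, van der Kamp et al.\ \cite{KNMQ} proved the Laurent property of the $(2,1)$-periodic reductions of related multilinear systems, written in other variables. We know of no closed solution of the Cauchy problem, and no Laurent theorem, covering the hierarchy.

Our aim is to remove both the restriction to low order and the restriction to special solutions. We prove three results.
\begin{itemize}
\item The four bilinear systems of \cite{ZWZ} extend to all orders and have Casoratian solutions (Theorem \ref{T1}). Their four closing equations are cases of one residue identity.
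\item For each type and order, the staircase Cauchy problem is solved by an explicit determinant, and the system has the Laurent property (Theorem \ref{T2}). This is the main result, and it goes beyond \cite{ZWZ} already for $r=4$.
\item For type (B-2), the determinants are irreducible and coprime, and we find their exact weighted degrees (Theorem \ref{T3}).
\end{itemize}
Several of our tools are classical. The modules used below are points of the Sato Grassmannian stable under a polynomial \cite{Sato,SW}, and the residue identity is a form of the KP bilinear identity with Miwa shifts \cite{Miwa,DJM}; for the reduction to BSQ see also \cite{FN,KNMQ}. Completing a square of modules is a version of the refactorization in \cite{AV}. The localization step in the proof of irreducibility follows the idea of \cite{KMMT}.

The plan is this. Section \ref{sec-2} sets up the equations and the linear algebra. Section \ref{sec-3} gives the bilinear forms and Section \ref{sec-4} their Casoratian solutions. Section \ref{sec-5} treats the general solution, and Section \ref{sec-6} contains concluding remarks.

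\section{Preliminaries}\label{sec-2}

\subsection{The lattice GD equation of order $r$}\label{sec-2.1}

Fix $r\ge 2$ and put
\[
\lambda=\lambda(\omega)=\sum_{k=1}^r\alpha_k\omega^k,\qquad \alpha_r=1,\qquad G(\omega,k)=\lambda(\omega)-\lambda(k).
\]
We use the lattice $\Z^4$ with unit vectors $e_k$ and spacing parameters $(p_1,p_2,p_3,p_4)=(p,q,a,b)$. All parameters are complex, and $P_k=\lambda(-p_k)$. The sum of the coordinates of a point $x$ is $|x|$. Tilde and hat are the shifts by $e_1$ and $e_2$. A formula written in these directions is also used in any plane $(k,l)$, with $(p,q)$ replaced by $(p_k,p_l)$.

All series are in descending powers of $\omega$. The \emph{order} of a series is its highest exponent, and $\Res$ is the coefficient of $\omega^{-1}$. For an array $(u_{i,j})_{i,j\ge0}$ we write
\[
v=1-\sum_{j\ge0}(-1)^ju_{0,j}\,\omega^{-1-j},\qquad v^*=1+\sum_{i\ge0}u_{i,0}\,\omega^{-1-i},\qquad
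\Delta=p-q+\wh u_{0,0}-\wt u_{0,0},
\]
and we call $(u_{i,j})_{i+j\le r-2}$ its \emph{jet}. The GD-$r$ (B-2) equation is the following system for a jet, together with the hat-$q$ version of \eqref{edge}:
\begin{subequations}\label{B2}
\begin{align}
&pu_{i,j}+u_{i+1,j}-p\wt u_{i,j}+\wt u_{i,j+1}=\wt u_{i,0}u_{0,j},\qquad i+j\le r-3,\label{edge}\\
&\Delta\,\Res\frac{\lambda\, v\,\wth{v}{}^*}{(p+\omega)(q+\omega)}=-G(-p,-q).\label{close}
\end{align}
\end{subequations}
Equation \eqref{edge} is the basic relation of the direct linearization scheme \cite{NPCQ,ZZN}. For $r=2$, system \eqref{B2} is the lattice potential KdV equation, and for $r=3$ it is the BSQ (B-2) system in the form of \cite{ZZN}. For $r=4$, eliminating $u_{1,1}$ gives the GD-4 (B-2) system in the form used in \cite{ZWZ}.

Subtracting two copies of \eqref{edge} on a square gives
\begin{subequations}\label{ab}
\begin{align}
\Delta\,\wth u_{i,0}&=p\wh u_{i,0}-q\wt u_{i,0}+\wh u_{i+1,0}-\wt u_{i+1,0},\label{a}\\
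\Delta\, u_{0,j}&=p\wt u_{0,j}-q\wh u_{0,j}+\wh u_{0,j+1}-\wt u_{0,j+1}.\label{b}
\end{align}
\end{subequations}
The residue in \eqref{close} is $\wth u_{r-2,0}-(-1)^ru_{0,r-2}$ plus a polynomial in the $\wth u_{i,0}$ and $u_{0,j}$ with $i,j\le r-3$. So if $\Delta\neq0$, equations \eqref{a}, \eqref{close} and \eqref{edge}, used in this order, express the top jet $\wth u$ through the other three. The same holds for the bottom jet $u$, with \eqref{b} in place of \eqref{a}. We call these expressions the \emph{corner formulas}. They are polynomials with integer coefficients in the three given jets, the parameters and $1/\Delta$.

\subsection{Wave modules}\label{sec-2.2}

In this subsection the $p_k$ need not be distinct. Let $\K\supset\C$ be a field. A \emph{wave module} is a subspace $W\subset\K((\omega^{-1}))$ such that $\lambda W\subset W$ and the orders of its non-zero elements are exactly $0,1,2,\dots$. It has a unique basis of the form
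\begin{equation}\label{phi}
\phi_i=\omega^i-\sum_{j\ge0}(-1)^ju_{i,j}\,\omega^{-1-j},\qquad i\ge0,
\end{equation}
which defines its array $u_{i,j}$. Note that $\phi_0=v$ and $\Res(v^*\phi_i)=u_{i,0}-u_{i,0}=0$. The series $\lambda^t\phi_i$ with $t\ge0$ and $0\le i<r$ form another basis. Conversely, any $r$ series $\phi_i=\omega^i+O(\omega^{-1})$, $0\le i<r$, generate a wave module over $\K[\lambda]$.

We say that $W$ is \emph{linked} to $\wt W$, and write $W\xrightarrow{p}\wt W$, if
\[
(\lambda-P_1)W\subset(p+\omega)\wt W\subset W .
\]
Let $\beta_k$ be the coefficient of $\omega^k$ in $\lambda v$, and put
\begin{equation}\label{c}
\xi_0=1,\qquad \xi_{i+1}=\wt u_{i,0}-p\xi_i,\qquad c=P_1+p\xi_{r-1}-\sum_{k=1}^{r-1}\beta_k\xi_k .
\end{equation}
Define the $r\times r$ Lax matrix $L$ by its action on $\boldsymbol\phi=(\phi_0,\dots,\phi_{r-1})^T$:
\begin{equation}\label{L}
\begin{aligned}
(L\boldsymbol\phi)_i&=\phi_{i+1}+p\phi_i-\wt u_{i,0}\phi_0,\qquad 0\le i\le r-2,\\
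(L\boldsymbol\phi)_{r-1}&=(\lambda-c)\phi_0+p\phi_{r-1}-\sum_{k=1}^{r-1}\beta_k\phi_k .
\end{aligned}
\end{equation}
Thus $L=L_0+\lambda E$, where the only non-zero entry of $E$ is a $1$ in the lower left corner. The entries of $L_0$ are integer polynomials in $p$, the $\alpha_k$, and the $\wt u_{i,0}$, $u_{0,j}$ with $i,j\le r-2$.

\begin{lem}\label{L1}
\emph{(i)} If $W\xrightarrow{p}\wt W$, then \eqref{edge} holds for all $i,j\ge0$, and $(p+\omega)\wt{\boldsymbol\phi}=L\boldsymbol\phi$.

\emph{(ii)} Given $W$, there is a link $W\xrightarrow{p}\wt W$ with any prescribed $\wt u_{0,0},\dots,\wt u_{r-2,0}$.

\emph{(iii)} Given $\wt W$, there is a link $W\xrightarrow{p}\wt W$ with any prescribed $u_{0,0},\dots,u_{0,r-2}$.
\end{lem}

\begin{proof}
(i) For all $i\ge0$ we have
\begin{equation}\label{rec}
(p+\omega)\wt\phi_i=\phi_{i+1}+p\phi_i-\wt u_{i,0}\phi_0,
\end{equation}
because the difference of the two sides lies in $W$ and is $O(\omega^{-1})$. The coefficient of $\omega^{-1-j}$ gives \eqref{edge}. Since $\lambda\phi_0=\sum_{k=0}^r\beta_k\phi_k$, the case $i=r-1$ has the form of the last row of \eqref{L} for some constant $c$. The quotient $W/(p+\omega)\wt W$ is one-dimensional and spanned by $\phi_0$, and in it $\phi_i=\xi_i\phi_0$. Hence $\lambda$ acts on the quotient as $P_1$ exactly when $c$ is given by \eqref{c}.

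(ii) Put $T=(p+\omega)^{-1}L$ and $\wt{\boldsymbol\phi}=T\boldsymbol\phi$. Every row of $L\boldsymbol\phi$ has the form $\phi_{i+1}+p\phi_i-c_i\phi_0$, so $\wt\phi_i=\omega^i-c_i\omega^{-1}+O(\omega^{-2})$. These series generate a wave module with the prescribed coefficients and with $(p+\omega)\wt W\subset W$. The choice of $c$ gives the other inclusion.

(iii) Solve \eqref{edge} recursively for $u_{i+1,j}$ to obtain a jet $u$. The vectors $\boldsymbol\phi$ with this jet form an affine space $X(u)$ over
\[
X_0=\{(\omega^{i-r}\zeta_i)_{0\le i<r}:\ \zeta_i\in\K[[\omega^{-1}]]\}.
\]
By (ii) and \eqref{edge}, $T$ maps $X(u)$ into $X(\wt u)$. In the coordinates $\zeta_i$, $T$ is a matrix over $\K[[\omega^{-1}]]$ whose constant term is a cyclic permutation matrix. So $TX_0=X_0$ and $TX(u)=X(\wt u)$. The preimage of $\wt{\boldsymbol\phi}$ generates the required $W$.
\end{proof}

A \emph{module field} on a subset of $\Z^4$ is a family of wave modules with $W_x\xrightarrow{p_k}W_{x+e_k}$ on every edge. We put
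\[
\rho_x=\prod_k(p_k+\omega)^{x_k},\qquad U_x=\rho_xW_x,\qquad \psi_x=\rho_xv_x,\qquad \ell_x(F)=\Res(\rho_x^{-1}v_x^*F).
\]
The orders occurring in $U_x$ are the integers $\ge|x|$, and
\begin{equation}\label{U}
(\lambda-P_k)U_x\subset U_{x+e_k}\subset U_x=U_{x+e_k}\oplus\K\psi_x .
\end{equation}
The functional $\ell_y$ vanishes on $U_y$ and equals $1$ on monic series of order $|y|-1$. Therefore
\begin{equation}\label{ell}
\ell_y(\psi_{y-e_k})=1,\qquad \ell_y(\lambda\psi_{y-e_k})=P_k .
\end{equation}
From \eqref{rec} with $i=0$ we get
\begin{equation}\label{three}
\psi_{x+e_k}-\psi_{x+e_l}=\Delta^{kl}_x\psi_x,\qquad
\Delta_x^{kl}=p_k-p_l+u_{0,0}(x+e_l)-u_{0,0}(x+e_k).
\end{equation}
Multiplying \eqref{three} by $\lambda$ and applying $\ell_{x+e_k+e_l}$ gives \eqref{close}. So the jets of a module field solve \eqref{B2} in every plane.

\begin{lem}\label{L2}
Let $z=x+e_k+e_l$, $U'=U_{x+e_k}$, $U''=U_{x+e_l}$ and $\Delta_x^{kl}\ne0$. A module field given at the three corners other than $z$ is completed by $U_z=U'\cap U''$. A module field given at the three corners other than $x$ is completed by $U_x=U'+U''$. If two parallel squares are completed by the same rule, and their given corners are linked in a third direction, then so are the new corners.
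\end{lem}

\begin{proof}
Write $\psi'=\psi_{x+e_k}$ and $\psi''=\psi_{x+e_l}$. Direct expansion gives $\psi'-\psi''=\rho_x(\Delta^{kl}_x+O(\omega^{-1}))$. This has order $|x|$, so $\psi'\notin U''$.

In the first case $U''$ is a hyperplane of $U_x$, so $U'=(U'\cap U'')\oplus\K\psi'$. Hence the orders in $U'\cap U''$ are the integers $\ge|x|+2$. Also $(\lambda-P_l)U'\subset U'\cap U''$ by \eqref{U}, and symmetrically for $U''$.

In the second case $U''=U_z\oplus\K\psi''$ and $U_z\subset U'$. So $U'+U''=U'\oplus\K(\psi'-\psi'')$, whose orders are the integers $\ge|x|$. Also $(\lambda-P_k)(U'+U'')\subset U'+U_z=U'$, and symmetrically.

Finally, stability under $\lambda$ and the inclusions in \eqref{U} are preserved by intersections and sums.
\end{proof}

\subsection{Tau functions}\label{sec-2.3}

From now on the $p_k$ are distinct unless we say otherwise. A nowhere vanishing function $f$ is a \emph{tau function} of a module field if, on every square,
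\begin{equation}\label{tau}
\Delta_x^{kl}=(p_k-p_l)\frac{f_xf_{x+e_k+e_l}}{f_{x+e_k}f_{x+e_l}} .
\end{equation}
For a set $I$ of directions and $y=x+\sum_{k\in I}e_k$, we put
\[
\pi_k=\prod_{l\in I\setminus\{k\}}(p_l-p_k),\qquad \cM_I\equiv\sum_{k\in I}\frac{f_{x+e_k}f_{y-e_k}}{\pi_k}.
\]
For $|I|=3$, $\cM_I=0$ is the Hirota-Miwa equation.

\begin{lem}\label{L3}
Let $f$ be nowhere zero on a three-dimensional cube with directions $I$.

\emph{(i)} Take the three faces at the bottom vertex, or the three at the top vertex. If \eqref{tau} holds on two of them, then it holds on the third exactly when $\cM_I=0$. Only the values of $u_{0,0}$ at the three neighbours of that vertex are involved.

\emph{(ii)} Let a module field be given on the cube, and let \eqref{tau} hold on two opposite faces. Then it holds on any other face exactly when it holds on the face opposite to it.
\end{lem}

\begin{proof}
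Number the directions $1,2,3$ and denote shifts by subscripts. Put $\delta_1=\Delta_x^{23}$, $\delta_1'=\Delta^{23}_{x+e_1}$, and cyclically.

(i) Both $\sum\delta_k$ and $\sum\delta'_k$ vanish by definition. The corresponding sums of the right sides of \eqref{tau} are non-zero multiples of $\cM_I$.

(ii) By \eqref{three}, $\sum\delta_k\psi_k=0$ and $\sum\delta_k'\psi_k=0$. Some $\delta_k$ is non-zero, so the $\psi_k$ span a plane. Hence $\delta'_k=\mu\delta_k$ with $\mu$ independent of $k$. The ratio of the right sides of \eqref{tau} on opposite faces is $f_1f_2f_3f_{123}/(ff_{12}f_{13}f_{23})$, which is also independent of $k$. By hypothesis it equals $\mu$.
\end{proof}

\section{Bilinear structures of the lattice GD-$r$ type equations}\label{sec-3}

\subsection{The bilinear identities}

We use the transformation $u_{i,j}=\tau_{i,j}/f$ and put $V=fv$, $V^*=fv^*$. Let $[\,\cdot\,]_{j}$ denote the coefficient of $\omega^{-j}$. Define
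\begin{subequations}\label{bil}
\begin{align}
\cE_{i,j}&\equiv\wt f(p\tau_{i,j}+\tau_{i+1,j})-f(p\wt\tau_{i,j}-\wt\tau_{i,j+1})-\wt\tau_{i,0}\tau_{0,j},\\
\cF_j&\equiv\big[(p+\omega)\wh f\,\wt V-(q+\omega)\wt f\,\wh V-(p-q)\wth f\,V\big]_j,\\
\cF^*_j&\equiv\big[(p+\omega)\wt f\,\wh V^*-(q+\omega)\wh f\,\wt V^*-(p-q)f\,\wth V{}^*\big]_j,\\
\cR_I&\equiv\Res\frac{\lambda\,V_xV_y^*}{\prod_{k\in I}(p_k+\omega)}-\sum_{k\in I}\frac{G(-p_k,-p_{k_0})}{\pi_k}\,f_{x+e_k}f_{y-e_k},
\end{align}
\end{subequations}
where $|I|\ge2$, $y=x+\sum_{k\in I}e_k$ and $k_0=\max I$. We have $\cF_0=\cF_0^*$, and for non-vanishing $f$ the equation $\cF_0=0$ is \eqref{tau}. Apart from $f$, the expression $\cR_I$ contains only $\tau_{0,j}(x)$ and $\tau_{i,0}(y)$ with $i,j\le r-|I|$.

\begin{prop}\label{P1}
Let $f$ be a tau function of a module field, and let $\tau_{i,j}=fu_{i,j}$. Then the expressions \eqref{bil} and $\cM_I$ $(|I|\ge2)$ vanish on all edges, squares and cubes contained in the domain.
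\end{prop}

\begin{proof}
The equation $\cE_{i,j}=0$ is \eqref{edge} multiplied by $f\wt f$. By Lemma \ref{L1}(i), equations \eqref{ab} hold for all $i,j$. They say that
\[
(p+\omega)\wt v-(q+\omega)\wh v=\Delta v,\qquad (p+\omega)\wh v^*-(q+\omega)\wt v^*=\Delta\wth v{}^* .
\]
Multiplying by $\wt f\wh f$ and using \eqref{tau} gives $\cF_j=\cF_j^*=0$.

All the $\Delta^{kl}$ are non-zero, so repeated use of \eqref{three} gives an expansion
\begin{equation}\label{exp}
\psi_x=\sum_{k\in I}c_k\psi_{y-e_k}.
\end{equation}
To find $c_k$, work modulo $U_{x+e_k}$. This space contains $\psi_{y-e_l}$ for $l\ne k$, but not $\psi_x$. On each step $z\to z+e_l$ of a path from $x$ to $y-e_k$, equation \eqref{three} gives $\psi_{z+e_l}\equiv\Delta_z^{lk}\psi_z$. The product of these factors telescopes by \eqref{tau}, and so
\[
c_k=\frac{f_{x+e_k}f_{y-e_k}}{\pi_kf_xf_y}.
\]
Since $|I|\ge2$, we have $\ell_y(\psi_x)=0$. Applying $\ell_y$ to \eqref{exp} and using \eqref{ell} gives $\cM_I=0$. Multiplying \eqref{exp} by $\lambda-P_{k_0}$ before applying $\ell_y$ gives $\cR_I=0$.
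\end{proof}

\subsection{The four bilinear systems}\label{sec-3.2}

A \emph{layer} is a copy of $\Z^2$ on which $(x_3,x_4)$ is fixed. The main layer is $(0,0)$. Superscripts $-$, $+$ and $\times$ refer to the layers $(-1,0)$, $(0,1)$ and $(-1,1)$.

Each system is attached to a set $I$, and we assume $d=r-|I|\ge0$. It always contains the unknowns $f$ and $\tau_{i,j}$ ($i+j\le d$) on the main layer, the equations $\cE_{i,j}=0$ ($i+j<d$) in both directions of this layer, and the closing equation $\cR_I=0$. The remaining unknowns and equations are as follows.
\begin{description}
\item[(B-2):] $I=\{1,2\}$. Add $\cF_0=0$ on the main layer.
\item[(A-2):] $I=\{1,2,3\}$. Add the unknowns $f^-$ and $\tau^-_{0,j}$ ($j\le d$), the equations $\cF_j=0$ ($j\le d$) in the planes $(1,3)$ and $(2,3)$, and $\cF_0=0$ on the main layer.
\item[Alternative (A-2):] $I=\{1,2,4\}$. Add the unknowns $f^+$ and $\tau^+_{i,0}$ ($i\le d$), the equations $\cF^*_j=0$ ($j\le d$) in the planes $(1,4)$ and $(2,4)$, and $\cF_0=0$ on the main layer.
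\item[(C-3):] $I=\{1,2,3,4\}$. Add the unknowns $f^-,f^+,f^\times$ and $\tau^-_{0,j},\tau^+_{j,0}$ ($j\le d$), the equations $\cF_j=0$ and $\cF^*_j=0$ ($j\le d$) in the same four planes as above, and $\cM_{134}=\cM_{234}=\cM_{124}=0$.
\end{description}
The added equations $\cF_j$ join the layer $-$ to the main layer, while $\cF^*_j$ and $\cM_{124}$ join the main layer to the layer $+$.

For non-vanishing $f$, the (B-2) system consists of \eqref{B2} and \eqref{tau}. Conversely, a solution of \eqref{B2} with $\Delta\ne0$ yields $f$ by integrating \eqref{tau}. The further nonlinear variables of the other types are $S_{a,b}=f^\times/((b-a)f)$ and the coefficients of
\[
\frac{V^-}{(a+\omega)f}=\frac{v_a}{\omega}-\frac{s_a}{\omega^2}+\frac{r_a}{\omega^3}-\cdots,\qquad
\frac{(V^*)^+}{(b+\omega)f}=\frac{w_b}{\omega}+\frac{t_b}{\omega^2}+\frac{z_b}{\omega^3}+\cdots,
\]
named as in \cite{TZZ,ZWZ}.

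\subsection{The case $r=4$}

Identify $(\tau_{0,0},\tau_{1,0},\tau_{0,1},\tau_{2,0},\tau_{1,1},\tau_{0,2})$ with the functions $(g,h,s,\mu,\theta,\nu)$ of \cite{ZWZ}. With $H=p^2+pq+q^2-\alpha_3(p+q)+\alpha_2$ we have
\[
\frac{\lambda}{(p+\omega)(q+\omega)}=\omega^2-(p+q-\alpha_3)\omega+H-\frac{G(-p,-q)}{p-q}\,\omega^{-1}+\cdots .
\]
It follows that the four closing equations of \cite{ZWZ} are
\[
\cH_{18}=-\cR_{12},\qquad \cH_{28}=(p-q)\cR_{123},\qquad \cH_{38}=(p-q)\cR_{124},\qquad \cH_{48}=-\cR_{1234}.
\]
In the planes $(1,3)$ and $(1,4)$ we have $\cH_{23}=\cF_1-a\cF_0$ and $\cH_{33}=\cF_1^*-b\cF_0^*$, and $\cH_{24}$, $\cH_{34}$ are their hat versions. Every other equation there is a constant multiple of some $\cE_{i,j}$, $\cF_0$ or $\cM_I$ (in $\cH_{16}$ we read $q\wh s$ for $p\wh s$). Thus for $r=4$ our four systems are those of \cite{ZWZ}.

\section{Casoratian solutions}\label{sec-4}

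Let the column vectors $\Phi(x,l)\in\C^N$, $l\ge0$, satisfy
\begin{equation}\label{CES}
\Phi(x+e_k,l)=p_k\Phi(x,l)+\Phi(x,l+1),\qquad \sum_{k=1}^r\alpha_k\Phi(x,l+k)=K\Phi(x,l),
\end{equation}
where $K$ is any constant matrix. We abbreviate $\det(\Phi(x,l_1),\dots,\Phi(x,l_N))$ to $|l_1,\dots,l_N|$.

\begin{thm}\label{T1}
Let $f=|0,\dots,N-1|$. Let $\tau_{i,j}$ be obtained from $f$ by deleting the column $N-1-j$ and appending the column $N+i$, with $\tau_{i,j}=0$ for $j\ge N$. These functions solve the four systems of Section \ref{sec-3.2} for every order $r$.
\end{thm}

\begin{proof}
Each bilinear expression based at $x$ is a polynomial in the entries of $K$ and of $\Phi(x,0),\dots,\Phi(x,r-1)$, which are arbitrary. For $z\ge x$ the polynomial $f_z$ is non-zero, as the Vandermonde example $\Phi_s(z,l)=k_s^l\rho_{z-x}(k_s)$ shows. So we may assume that $f\ne0$ on the unit cube based at $x$.

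Define a linear map $\Pi_x:\C[\omega]\to\C^N$ by $\omega^l\mapsto\Phi(x,l)$. By \eqref{CES},
\[
\Pi_{x+e_k}(F)=\Pi_x((p_k+\omega)F),\qquad \Pi_x(\lambda F)=K\Pi_x(F).
\]
Since $p_k+\omega$ divides $\lambda-P_k$, the spaces $W_x=\omega^{-N}\ker\Pi_x$ form a module field. Cramer's rule gives
\[
\Phi(x,N+i)=\sum_{j=0}^{N-1}(-1)^j\frac{\tau_{i,j}}{f}\,\Phi(x,N-1-j),
\]
so the array of $W_x$ is $\tau_{i,j}/f$.

Let $\chi=\omega^Nv$, which is a polynomial. Expanding the columns of $\wt f$ gives
\[
\wt f=p^Nf+\sum_{j=0}^{N-1}p^{N-1-j}\tau_{0,j}=(-1)^Nf\,\chi(-p).
\]
By \eqref{three}, $(p+\omega)\wt\chi-(q+\omega)\wh\chi=\Delta\chi$. At $\omega=-p$ this becomes $(p-q)\wth f/\wh f=\Delta\wt f/f$, which is \eqref{tau}. The same holds in every plane, so Proposition \ref{P1} applies.
\end{proof}

For $K=\mathrm{diag}(\lambda(k_1),\dots,\lambda(k_N))$ we obtain solitons from
\begin{equation}\label{sol}
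\Phi_s(x,l)=\sum_{j=1}^rc_{s,j}\,\omega_j(k_s)^l\,\rho_x(\omega_j(k_s)),
\end{equation}
where $\omega_1(k),\dots,\omega_r(k)$ are the roots of $G(\omega,k)=0$. Jordan blocks of $K$ give multiple-pole solutions.

\begin{remark}
The $\delta$-extended systems of \cite{ZWZ} and their linear equations arise from ours by the substitution $p_k\to p_k-\delta$, $\lambda(\omega)\to\lambda(\omega-\delta)-\lambda(-\delta)$. They are therefore covered by Theorem \ref{T1} and by the results below.
\end{remark}

\section{General solution and Laurent property}\label{sec-5}

\subsection{The Cauchy problem}\label{sec-5.1}

A \emph{staircase} $\gamma$ is a finite path in $\Z^2$ with right steps $e_1$ and down steps $-e_2$. Its \emph{apex} $y$ is the upper right corner of its bounding rectangle. Let $\Omega_\gamma$ be the set of lattice points of this rectangle lying on or above $\gamma$, and let $A$ be the number of unit squares in $\Omega_\gamma$. Each $z\in\Omega_\gamma$ is the apex of the staircase $\gamma_z=\{x\in\gamma:x\le z\}$, so it is enough to give formulas at the apex.

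A \emph{valley} is a vertex $x$ between a down step and a following right step. The \emph{flip} at a valley replaces $x$ by $x+e_1+e_2$. A sequence of $A$ flips sweeps out $\Omega_\gamma$.

Fix one of the four systems. \emph{Cauchy data} are values of its unknowns along $\gamma$ that satisfy the equations involving a single edge of $\gamma$, with $f\ne0$ on all layers. To parametrize them, order those of the layers $-$, main, $+$ that occur in the system, in this order, and call the result the \emph{chain}. The \emph{free data} are:
\begin{itemize}
\item all unknowns at the first vertex, and $f$ on the chain at every vertex;
\item after a right step, the $\tau_{i,0}$ ($i\le d$) on the highest layer of the chain;
\item after a down step, the $\tau_{0,j}$ ($j\le d$) on the lowest layer of the chain.
\end{itemize}
Each equation on an edge then determines exactly one further value. On a right step, $\cF_i^*$, $\cE_{i,j}$, $\cF_j$, $\cM_{134}$ give in turn $\tau_{i,0}$, $\tau_{i,j+1}$, $\tau^-_{0,j}$, $f^\times$ at the new vertex. On a down step, $\cF_j$, $\cE_{i,j}$, $\cF_i^*$, $\cM_{234}$ give in turn $\tau_{0,j}$, $\tau_{i+1,j}$, $\tau^+_{i,0}$, $f^\times$. Equations absent from the system are skipped. The \emph{trivial data} are $f=1$ and $\tau_{i,j}=0$ on all layers.

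We now define the determinant. Suppose that jets satisfying \eqref{edge} are given along $\gamma$, and put $h(x)=|y|-|x|$. An edge $\varepsilon$ of $\gamma$ has a lower end $\varepsilon_-$, an upper end $\varepsilon_+=\varepsilon_-+e_k$, and a Lax matrix $L_0+\lambda E$ with parameter $p_k$. Let $\cL_\varepsilon$ be the upper left $h(\varepsilon_+)\times h(\varepsilon_-)$ corner of
\begin{equation}\label{inf}
\begin{pmatrix}L_0&E&&\\&L_0&E&\\&&\ddots&\ddots\end{pmatrix}.
\end{equation}
For row vectors $c_x$ of length $h(x)$, define
\begin{equation}\label{D}
\partial_\gamma:(c_x)_{x\in\gamma}\longmapsto(c_{\varepsilon_+}\cL_\varepsilon-c_{\varepsilon_-})_{\varepsilon\subset\gamma},\qquad D_\gamma=\pm\det\partial_\gamma .
\end{equation}
The banded matrix $\partial_\gamma$ is square. Indeed, a down step adds equally many rows and columns, a right step adds one extra column, and $h$ at the first vertex is the number of right steps. Proposition \ref{P3} below shows that the sign can be chosen so that $D_\gamma=(p-q)^A$ for zero jets, and we choose it so. Finally, let
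\[
\kappa(x)=1-\#\{\varepsilon\subset\gamma:\varepsilon_-=x\}\in\{-1,0,1\}.
\]

Let $\Lambda$ be the ring of polynomials in the Cauchy data and in the reciprocals of the values of $f$ along $\gamma$ (on all layers), with coefficients in $\Z[\alpha_k,\,p_k,\,(p_k-p_l)^{-1}]$. Only directions $k,l\in I$ are used for the spacing parameters.

\begin{thm}\label{T2}
Take any of the four systems, of any order $r$, and any Cauchy data on a staircase $\gamma$. There is a solution on $\Omega_\gamma$ all of whose values are given by elements of $\Lambda$. On each layer its tau function at the apex is
\begin{equation}\label{main}
f(y)=\frac{D_\gamma}{(p-q)^{A}}\prod_{x\in\gamma}f(x)^{\kappa(x)} .
\end{equation}
For type (B-2), $D_\gamma$ is evaluated on the given jets $\tau_{i,j}/f$. For the other types it is evaluated on the jets constructed from the data in Proposition \ref{P2}. Every solution with these data and with nowhere vanishing $f$ coincides with this one.
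\end{thm}

For (B-2) and the two (A-2) types, the values are Laurent polynomials in the free data. For (C-3), the values of $f^\times$ on $\gamma$, which are tied to the free data by the Hirota-Miwa equations, may also be inverted.

\subsection{Lifting the data}

We first treat generic data, so that $\K$ is the field of rational functions in the free data.

\begin{prop}\label{P2}
Generic Cauchy data are realized by a module field with a tau function, defined over $\Omega_\gamma$ on all layers of the system. Its jets along $\gamma$ belong to $\Lambda$.
\end{prop}

\begin{proof}
Along $\gamma$ the values of $f$ are given. So \eqref{tau} prescribes a value of $\Delta$ on every square joining two layers, and this value is invertible in $\Lambda$.

\emph{Right step.} Let hat denote the shift between two consecutive layers of the chain, so that $W$ and $\wh W$ are known. Given $\Delta$ and $\wth u_{i,0}$ for $i\le t$, the definition of $\Delta$ and equation \eqref{a} determine $\wt u_{i,0}$ for $i\le t+1$. Start from the free data, with $t=d$, and descend the chain. After $|I|-2$ squares we have $\wt u_{i,0}$ for $i\le r-2$ on the lowest layer. Lemma \ref{L1}(ii) gives a module there, and intersections (Lemma \ref{L2}) give modules on the higher layers. By \eqref{a}, they have the prescribed values of $\Delta$ and the prescribed free data.

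\emph{Down step.} Use \eqref{b} in the same way to pass from $u_{0,j}$ ($j\le t$) on one layer to $u_{0,j}$ ($j\le t+1$) on the next higher layer. Lemma \ref{L1}(iii) gives a module on the highest layer, and sums give the others.

\emph{First vertex.} Take a module on the main layer with the given $u_{i,j}$, and set all unspecified coefficients of $\phi_0,\dots,\phi_{r-1}$ to zero. Lemma \ref{L1}(iii) gives $W^-$, and for the alternative (A-2) type Lemma \ref{L1}(ii) gives $W^+$. For (C-3), pass from $(W^-,W)$ to $(W^\times,W^+)$ by the right step construction in the direction $e_4$. In each case the free coefficients not supplied by the data are set to zero.

\emph{The layer $\times$.} For (C-3), after each step the new vertex on the layer $\times$ is the one missing corner of a cube. It lies on the third face at the bottom vertex for a right step, and at the top vertex for a down step. By Lemma \ref{L3}(i) and $\cM_{134}=0$ or $\cM_{234}=0$, the value of $\Delta$ on that face is given by \eqref{tau}, so it is non-zero. Lemma \ref{L2} completes the cube, and Lemma \ref{L3}(ii) gives \eqref{tau} on the remaining faces.

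We now have a module field with tau function along $\gamma$. By Proposition \ref{P1} it satisfies the equations on the edges. It has the given free data, so it realizes all the Cauchy data. Its jets are computed from \eqref{edge}, \eqref{ab} and the corner formulas, so they lie in $\Lambda$. They vanish at the trivial data, which correspond to $W_x=\K[\omega]$.

\emph{Extension to $\Omega_\gamma$.} At each flip, complete the square on every layer by intersection, and define $f$ at the new vertex by \eqref{tau}. Inductively, all jets are regular at the trivial data and vanish there. So each $\Delta^{12}$ takes the value $p-q$ there and is non-zero in $\K$. The new modules on neighbouring layers are linked by Lemma \ref{L2}. Lemma \ref{L3}(ii) gives \eqref{tau} on all new squares: apply it first to the cubes with directions $\{1,2,3\}$ and $\{1,2,4\}$, and then to the one with directions $\{1,3,4\}$.
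\end{proof}

\subsection{The determinant formula}

\begin{prop}\label{P3}
Let a module field on $\Omega_\gamma$ have $\Delta\ne0$ on every square; here $p=q$ is allowed. Then, with a sign that depends only on the ordering of rows and columns,
\begin{equation}\label{prod}
\det\partial_\gamma=\pm\prod_{\text{squares of }\Omega_\gamma}\Delta .
\end{equation}
Moreover, for $i+j\le r-2$, the product $u_{i,j}(y)\det\partial_\gamma$ is a universal polynomial with integer coefficients in the parameters and the jets along $\gamma$.
\end{prop}

\begin{proof}
For $t\ge0$ and $0\le i<r$ put $\eta^x_{tr+i}=\rho_x\lambda^t\phi_i(x)$. Then $\eta_k^x$ is monic of order $|x|+k$, and these series form a basis of $U_x$. By Lemma \ref{L1}(i), the inclusion $U_{\varepsilon_+}\subset U_{\varepsilon_-}$ has the matrix \eqref{inf}. Let $Y_x\subset U_x$ be the span of the $\eta_k^x$ with $k<h(x)$, that is, the series of order less than $|y|$. Then $\partial_\gamma$ is the map
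\[
\bigoplus_{x\in\gamma}Y_x\longrightarrow\bigoplus_{\varepsilon\subset\gamma}Y_{\varepsilon_-},\qquad
(F_x)\longmapsto(F_{\varepsilon_+}-F_{\varepsilon_-}).
\]
Its determinant can be computed in any bases that contain one monic series of each order, since any two such bases differ by a unitriangular matrix.

Let $\gamma'$ be the flip of $\gamma$ at a valley $x$, and put $x'=x+e_1$, $x''=x+e_2$, $z=x+e_1+e_2$. Write
\[
F_{x'}=F'+s\psi_{x'},\qquad F_{x''}=F''+t\psi_{x''},\qquad F',F''\in Y_z .
\]
In $\partial_\gamma$, the variable $F_x$ occurs only in the components $F_{x'}-F_x$ and $F_{x''}-F_x$. Eliminating it changes the determinant by a sign at most, and leaves the single component $F_{x'}-F_{x''}$. In the decomposition $Y_x=Y_z\oplus\K\psi_{x'}\oplus\K\psi_x$, by \eqref{three}, this component is
\[
(F'-F'',\ s-t,\ t\Delta).
\]
In $\partial_{\gamma'}$, the variable $F_z$ occurs only in the components $(F_z-F',-s)\in Y_{x'}$ and $(F_z-F'',-t)\in Y_{x''}$. Eliminating it leaves
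\[
(F'-F'',\ -s,\ -t).
\]
All other components of the two maps agree. Hence $\det\partial_\gamma=\pm\Delta\det\partial_{\gamma'}$.

After $A$ flips the staircase passes through $y$. Then $Y_y=0$, and every other vertex is the lower end of exactly one edge. So $\partial$ is block triangular with determinant $\pm1$. This proves \eqref{prod}.

For the second claim, let $R$ be the ring generated by the parameters and the jets along $\gamma$. The first $r$ coefficients of each $\eta_k^x$ lie in $R$. For every $x\in\gamma$ we have $U_y\subset U_x$, so we can expand
\[
\rho_y\phi_i(y)=\sum_{k\le h(x)+i}c_k^x\eta_k^x .
\]
Since $\phi_i(y)=\omega^i+O(\omega^{-1})$, comparing the first $i+1$ coefficients shows that $c_k^x\in R$ for $k\ge h(x)$. The expansions at the two ends of an edge are related by \eqref{inf}. So the vector $c'=(c_k^x)_{k<h(x)}$ satisfies a linear system $\partial_\gamma c'=c''$, where $c''$ has entries in $R$. By Cramer's rule, every $c_k^x\det\partial_\gamma$ lies in $R$. Finally, $\pm u_{i,j}(y)$ is one of the first $r$ coefficients of $\rho_y^{-1}\sum_k c_k^x\eta_k^x$, and so it is an $R$-linear combination of the $c_k^x$.
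\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For generic data, Propositions \ref{P2} and \ref{P1} give a solution. By \eqref{tau}, a flip multiplies $\prod_xf(x)^{\kappa(x)}$ by $\Delta/(p-q)$, and after $A$ flips this product is $f(y)$. Together with \eqref{prod}, this proves \eqref{main}. Proposition \ref{P3} then shows that $f(y)$ and $\tau_{i,j}(y)=f(y)u_{i,j}(y)$ lie in $\Lambda$. The same applies to every $\gamma_z$. The bilinear equations are identities between these elements of $\Lambda$, so they persist for all numerical Cauchy data.

It remains to prove uniqueness. We show that three corners of a square determine the free data of the right step into the top corner, dividing only by values of $f$ already found.

If the layer $+$ occurs, the equations $\cF_0^*=0$ on the two lower edges give
\begin{equation}\label{coef}
(p-b)\wh f\wt f^+-(q-b)\wt f\wh f^+=\Delta\wt f\wh ff^+/f .
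\end{equation}
So for (C-3), the equation $\cM_{124}=0$ is equivalent to $\cF_0=0$ on the main layer. For all types, this last equation gives $\wth f$ and shows that $\Delta\ne0$.

If the layer $-$ occurs, the equations $\cF_0=0$ in the planes $(1,3)$ and $(2,3)$ on the two upper edges give
\[
\Delta\,\wth f{}^-=\wth f\,\big((p-a)\wh f^-/\wh f-(q-a)\wt f^-/\wt f\,\big).
\]
For (C-3), the equation $\cM_{134}=0$ then gives $\wth f{}^\times$.

If the layer $+$ does not occur, \eqref{a} gives $\wth\tau_{i,0}$ for $i<d$. If it occurs, eliminate $\wth V{}^*$ between the equations $\cF_j^*=0$ on the two upper edges. The coefficient of $(\wth V{}^*)^+$ in the result is, up to sign, the non-zero quantity \eqref{coef}. So we obtain $\wth f{}^+$, and $\wth\tau{}^+_{i,0}$ for $i<d$. In all cases $\cR_I=0$ gives the last value, $\wth\tau_{d,0}$ on the highest layer.
\end{proof}

\subsection{Examples}\label{sec-5.4}

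Suppose that data are given on the two coordinate axes and that $y=(n,m)$. Let $\cL_1,\dots,\cL_n$ and $\cL'_1,\dots,\cL'_m$ be the matrices of the horizontal and vertical edges, counted from the origin. Eliminating the inner variables in \eqref{D} leaves a determinant of Sylvester type, of size $n+m$:
\[
f(n,m)=\pm\frac{f(n,0)f(0,m)}{(p-q)^{nm}f(0,0)}\,
\det\begin{pmatrix}\cL_n\cdots\cL_2\cL_1\\ \cL'_m\cdots\cL'_2\cL'_1\end{pmatrix}.
\]
For $y=(1,1)$ we have $D_\gamma=\Delta$. For $y=(2,1)$, writing $u=u_{0,0}$, we find
\begin{align}
D_\gamma&=\Delta\,(p-q-\wt{\wt u})+p\wh u-q\wt u+\wh u_{1,0}-\wt u_{1,0}, && r\ge3,\notag\\
D_\gamma&=\Delta\,(2p-\alpha_1+u-\wt{\wt u})-G(-p,-q), && r=2.\label{ex2}
\end{align}

Theorem \ref{T2} also produces integer solutions of (B-2) in every order. It suffices to take integer parameters with $p-q=\pm1$, and integer free data with $f=1$ on $\gamma$.

\subsection{Irreducibility and degrees}

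We now restrict to type (B-2). Let $R_\gamma$ be the polynomial ring over $\C$ in the $u_{i,j}=\tau_{i,j}/f$ that correspond to free data, and give $u_{i,j}$ the weight $i+j+1$. Write $D_z=D_{\gamma_z}$, let $A_z$ be the number of squares in $\Omega_{\gamma_z}$, and put $C_z=D_zu_{0,0}(z)$. Both $D_z$ and $C_z$ lie in $R_\gamma$.

\begin{thm}\label{T3}
Assume that $G(-p,-q)\ne0$, and that $\lambda-P_k\ne(\omega+p_k)^r$ for $k=1,2$. Let $z$ range over $\Omega_\gamma\setminus\gamma$.

\emph{(i)} The polynomials $D_z$ are irreducible and pairwise coprime. Hence so are the Laurent polynomials $f(z)$.

\emph{(ii)} The fraction $u_{0,0}(z)=C_z/D_z$ is in lowest terms. The weighted degrees of $D_z$ and $C_z$ are exactly $A_z$ and $A_z+1$.
\end{thm}

\begin{proof}
\emph{Step 1: flips are birational.} Let $\gamma'$ be a flip of $\gamma$. By Lemmas \ref{L1} and \ref{L2}, the two corner formulas are mutually inverse maps between the jet data on $\gamma$ and on $\gamma'$ with $\Delta\neq0$. Therefore
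\begin{equation}\label{loc}
R_\gamma[1/\Delta]=R_{\gamma'}[1/\Delta].
\end{equation}
The variable $u_{0,0}$ is free at every vertex, so $\Delta$ is a non-constant linear polynomial in both rings. This step holds for all values of the parameters, including $p=q$.

\emph{Step 2: separating data.} We claim that for each $z$ there are data with $D_z=0$, $C_z\ne0$, and $D_{z'}\ne0$ for all $z'\ne z$.

For $w=(n,m)\neq0$, the function $\rho_w$ is constant on only finitely many fibres of $\lambda$. Otherwise it would equal its average over the fibres, which is a rational function of $\lambda$. If, say, $n\ne0$, it would then have a zero or a pole at every root of $\lambda-P_1$. But by hypothesis one of these roots differs from both $-p$ and $-q$.

Take the one-soliton solution \eqref{sol} with generic $k$:
\[
f(x)=\sum_{j=1}^rc_j\rho_x(\omega_j),\qquad \tau_{0,0}(x)=\sum_{j=1}^rc_j\omega_j\rho_x(\omega_j).
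\]
As linear forms in $(c_j)$, neither $\tau_{0,0}(z)$ nor any $f(x)$ with $x\in\Omega_\gamma\setminus\{z\}$ is a multiple of $f(z)$. So all of them are non-zero at a generic point of the hyperplane $f(z)=0$. Formula \eqref{main}, and the same formula for $\tau_{0,0}$ with $C$ in place of $D$, hold whenever $f$ has no zero in $\Omega_\gamma$. By continuity they hold at this point too, which proves the claim.

\emph{Step 3: irreducibility.} We use induction on $A_z$, for all staircases at once. If $A_z=1$, then $D_z=\Delta$ is linear. Otherwise, flip a valley $x$ of $\gamma_z$, and let $z'=x+e_1+e_2\ne z$. Then $D_{z'}=\Delta$ and $D_z=\Delta D_z'$, where $D_z'$ is irreducible in $R_{\gamma'}$ by induction. By \eqref{loc}, $D_z$ is a power of $\Delta$ times an irreducible polynomial or a constant. Step 2 applied to $z'$ shows that $\Delta$ does not divide $D_z$. Step 2 applied to $z$ shows that $D_z$ has a zero, so it is not constant. Hence $D_z$ is irreducible. Step 2 also shows that it divides neither $C_z$ nor any other $D_{z''}$. The statement about $f(z)$ follows from \eqref{main}.

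\emph{Step 4: degrees.} Give $p$ and $q$ the weight $1$, and $\alpha_k$ the weight $r-k$. Then \eqref{B2} is homogeneous. By \eqref{prod}, $D_z$ and $C_z$ are homogeneous of weights $A_z$ and $A_z+1$ in the data and the parameters together. Their parts of these degrees in the data alone are obtained by putting $p=q=\alpha_1=\dots=\alpha_{r-1}=0$. For these parameters, Step 1 shows that every $\Delta$, and also $u_{0,0}(z)$, is a non-zero rational function of the data. By Proposition \ref{P3}, both top parts are therefore non-zero.
\end{proof}

Formula \eqref{ex2} shows that the hypothesis $G(-p,-q)\ne0$ cannot be dropped. For $r=2$ all weights equal $1$, and data on the axes give the degree $nm+1$ known from \cite{TGR}. See \cite{Mase} for a rigorous method for scalar lattice equations, and \cite{Gub} for computed degree sequences of BSQ systems.

\section{Conclusions}\label{sec-6}

We have extended the four bilinear GD-4 systems of \cite{ZWZ}, with their $\delta$-extensions and Casoratian solutions, to dispersion relations of any degree. In each system only the closing equation $\cR_I=0$ contains the coefficients of the dispersion relation. It comes from the same expansion \eqref{exp} as the Hirota-Miwa equation, after multiplication by $\lambda$.

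Although these systems are in general overdetermined, they are solvable for arbitrary staircase data. The solution is given by the determinant formula \eqref{main}, which implies the Laurent property and continues the solution through zeros of the tau function. For type (B-2), the formula also yields irreducibility, coprimeness and exact weighted degrees.

We have treated the up-right evolution from descending staircases. The evolution from ascending staircases, and the analogue of Theorem \ref{T3} for the types (A-2) and (C-3), are not covered here.

\end{document}
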